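# Loewy lengths of blocks with abelian defect groups: exact values for $p=2$ and the Eaton–Livesey conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every abelian $2$-group $D$ we determine exactly which integers are Loewy lengths of blocks with defect group $D$. For odd primes we prove the lower bound conjectured by Eaton and Livesey, in a stronger form that is optimal up to a factor of $2$ for every defect group. We show that their conjectured upper bound is false for every prime $p\ge5$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$, and let $B$ be a block of $kG$, where $G$ is a finite group. Suppose that $B$ has an abelian defect group
$$D\cong C_{p^{a_1}}\times\dots\times C_{p^{a_t}},\qquad a_i\ge1 .$$
Put $d=\sum a_i$, and let $s$ be the number of $i$ with $a_i=1$. We write $\mathrm{LL}$ for Loewy length, so that $\mathrm{LL}(kD)=1+\sum(p^{a_i}-1)$.

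### Previous results

For $p=2$, Eaton and Livesey [EL] proved
$$d<\mathrm{LL}(B)\le \mathrm{LL}(kD)+s,$$
and $\mathrm{LL}(B)\le \mathrm{LL}(kD)$ if $s=1$. Later work describes $B$ up to Morita equivalence in special cases. These include $t\le4$ [EL2], $D\cong C_2^5$ [Ar], and inertial quotients of prime order [ZhZ]. Zhang and Zhou [ZZ] showed that $B$ is inertial if $s=0$, which gives $\mathrm{LL}(B)=\mathrm{LL}(kD)$ in that case.

For odd $p$, Eaton and Livesey [EL, Conjecture 5.1] conjectured that
$$d<\mathrm{LL}(B)\le \mathrm{LL}(kD)+2\lfloor s/2\rfloor. \tag{1}$$
Two general lower bounds are known to us. Oppermann [Op] proved $\mathrm{LL}(B)>t$. If $D$ has exponent $p^a$, then $\mathrm{LL}(B)>(p^a-1)/(p-1)$; see Koshitani–Külshammer–Sambale [KKS] and Otokita [Ot]. Neither bound gives $\mathrm{LL}(B)>d$ for, say, $D=(C_{p^2})^t$ with $t$ large.

### New results

**Theorem A.** *Let $p=2$. The set of Loewy lengths of blocks with defect group $D$ is exactly*
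$$\{\mathrm{LL}(kD)+j \;:\; 0\le j\le s,\ j\ne1\}.$$

In particular, the lower bound $1+\sum a_i$ of [EL] improves to $1+\sum(2^{a_i}-1)$, which is sharp for every $D$.

For odd $p$, define $\Psi(D)=\sum_i\psi(a_i)$, where
$$\psi(a)=\begin{cases}\dfrac{p^a-1}{p-1}&\text{if } a=1\text{ or }p\ge37,\\[2mm] \dfrac{p^a-1}{2(p-1)}&\text{otherwise.}\end{cases}$$
Note that $\psi(a)\ge a$.

**Theorem B.** *Let $p$ be odd. Then $\mathrm{LL}(B)\ge1+\Psi(D)$. In particular, the lower bound in* (1) *holds. Moreover, for every $D$ there is a block with defect group $D$ and Loewy length*
$$1+2s+\sum_{a_i\ge2}\frac{p^{a_i}-1}{p-1}.$$

Thus the bound is always optimal up to a factor of $2$. It is attained when $p\ge37$ and $s=0$.

**Theorem C.** *Let $p\ge5$ and $a\ge1$. Let $q$ be a prime power with $(q+1)_p=p^a$ and $3\nmid q+1$. The principal $p$-block $B$ of $\mathrm{SU}_3(q)$ has defect group $D\cong C_{p^a}\times C_{p^a}$, and*
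$$\mathrm{LL}(B)\ge 2p^a+3=\mathrm{LL}(kD)+4 .$$
*Hence the upper bound in* (1) *is false for every $p\ge5$.*

We do not settle the upper bound in (1) for $p=3$. Theorems A and B use the classification of finite simple groups. Both rest on Theorem 2.6, an exact formula for $\mathrm{LL}(B)-\mathrm{LL}(kD)$ in terms of quasisimple groups.

## 2. An exact reduction to quasisimple groups

For a finite-dimensional $k$-algebra $A$, put $\mu(A)=\mathrm{LL}(A)-1$. This is a Morita invariant, and $\mu(A\otimes A')=\mu(A)+\mu(A')$. Write $\mu(D)=\mu(kD)$ and
$$\varepsilon(B)=\mu(B)-\mu(D).$$

Fix a maximal $B$-Brauer pair $(D,f_D)$. For $X\le D$, let $(X,f_X)$ be the Brauer pair contained in it. The inertial quotient $E=N_G(D,f_D)/C_G(D)$ is a $p'$-group, so
$$D=Q\times R,\qquad Q=Q(B)=[D,E],\qquad R=C_D(E).$$
The group $Q$ is the hyperfocal subgroup of $B$.

**Lemma 2.1** ([EL, Lemma 3.1]). *If $D\le N\trianglelefteq G$ and $B$ covers the block $b$ of $N$, then $\mathrm{LL}(B)=\mathrm{LL}(b)$.*

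The next lemma combines theorems of Watanabe and Puig. Using Watanabe's theorem to produce graded central units is an idea from [KK] and [EL].

**Lemma 2.2.** *There is a homomorphism $R\to Z(B)^\times$, $u\mapsto z_u$, with the following properties.*

1. *If $u\in X\le R$, then $z_u$ is the unique $z\in Z(B)$ with $\mathrm{Br}_X(z)f_X=uf_X$.*
2. *Let $i$ be a source idempotent associated with $(D,f_D)$. There is a subalgebra $H$ of $iBi$ such that $h\otimes u\mapsto hz_u$ is an isomorphism $H\otimes kR\to iBi$.*

*Proof.* For $X\le R$, define $\beta_X:Z(B)\to Z(kC_G(X)f_X)$ by $\beta_X(z)=\mathrm{Br}_X(z)f_X$. By [Wa, Theorem 2(ii)], $\beta_R$ is an algebra isomorphism. Put $z_u=\beta_R^{-1}(uf_R)$.

The block $kC_G(X)f_X$ has the same maximal Brauer pair and inertial quotient as $B$. Watanabe's theorem for this block gives an isomorphism $\beta'$ with $\beta_R=\beta'\beta_X$ and $\beta'(uf_X)=uf_R$ for $u\in X$. This proves part 1.

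Let $A=iBi$. By [Pu1, Theorem 1.8], there is a $D$-stable unitary subalgebra $H$, the hyperfocal subalgebra, with $A=\bigoplus_{u\in R}Hu$. This is a grading by the abelian group $R$, and its components are stable under conjugation by $R$. It therefore induces gradings on $Z(A)$ and on the Brauer quotient $A(R)$. The map $\mathrm{Br}_R:Z(A)\to A(R)$ respects these gradings.

The element $j=\mathrm{Br}_R(i)$ is a source idempotent of $kC_G(R)f_R$. Multiplication by a source idempotent identifies the centre of a block with the centre of its source algebra. Since $\beta_R$ is injective, so is $\mathrm{Br}_R$ on $Z(A)$.

Now $\mathrm{Br}_R(z_ui)=uj$ is homogeneous of degree $u$. Hence $z_ui$ is a central unit of $A$ lying in $Hu$. Thus $Hu=Hz_u$, and part 2 follows. ∎

**Lemma 2.3.** *Let $Z$ be a central $p$-subgroup of $G$, and let $\bar B$ be the image of $B$ in $k[G/Z]$. Then $\varepsilon(\bar B)=\varepsilon(B)$ and $Q(\bar B)\cong Q(B)$.*

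*Proof.* The algebra $\bar B$ is a block with defect group $D/Z$, and its fusion system is the quotient by $Z$ of that of $B$. Since $Z\le R$, we have $Q(\bar B)\cong Q$.

For $u\in Z$, Lemma 2.2(1) gives $z_u=u1_B$. By Lemma 2.2(2), the algebra $\bar B=B/J(kZ)B$ is Morita equivalent to $H\otimes k[R/Z]$. So $\varepsilon(\bar B)$ and $\varepsilon(B)$ both equal $\mu(H)-\mu(Q)$. ∎

The next lemma replaces the inequalities of [EL, Theorem 2.2] by an equality.

**Lemma 2.4.** *Let $N\trianglelefteq G$ with $G=ND$, and let $B$ cover the block $b$ of $N$. Then $\varepsilon(B)=\varepsilon(b)$ and $Q(B)\cong Q(b)$.*

*Proof.* Let $X\le D$. Since $C_G(X)=C_N(X)D$, the idempotent $f_X$ is the sum of a $D$-orbit of block idempotents of $kC_N(X)$. This orbit has length one, because $\mathrm{Br}_D(f_X)\neq0$. So $f_X$ is a block idempotent of $kC_N(X)$. In particular $1_B=1_b$. With $D_0=D\cap N$, the pair $(D_0,f_{D_0})$ is a maximal $b$-Brauer pair.

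As $N_G(D,f_D)$ controls fusion,
$$N_G(D,f_D)\,C_G(D_0)=N_G(D_0,f_{D_0})=N_N(D_0,f_{D_0})\,D .$$
Hence the inertial quotient of $b$ is the image of $E$ in $\mathrm{Aut}(D_0)$. Since $G/N$ is abelian, $Q\le N$. So the decomposition belonging to $b$ is $D_0=Q\times R_0$, where $R_0=R\cap N$.

The isomorphism $\beta_R$ respects the $G/N$-gradings, so $z_u\in (kN)u$ for $u\in R$. If $u\in R_0$, it follows that $z_u\in Z(b)$. By Lemma 2.2(1) with $X=R_0$, this $z_u$ is also the element that Lemma 2.2 attaches to $b$ and $u$. Since $G=NR$, we obtain
$$B=\bigoplus_{u\in[R/R_0]}bz_u\cong b\otimes_{kR_0}kR .$$

Apply Lemma 2.2(2) to $b$. It gives a source idempotent $i_0$ and an isomorphism $i_0bi_0\cong H_0\otimes kR_0$ of $kR_0$-algebras. Then $Bi_0B=B$ and $i_0Bi_0\cong H_0\otimes kR$. So $\varepsilon(B)$ and $\varepsilon(b)$ both equal $\mu(H_0)-\mu(Q)$. ∎

**Corollary 2.5.** *If $N\trianglelefteq G$, the quotient $G/N$ is solvable, and $B$ covers the block $b$ of $N$, then $\varepsilon(B)=\varepsilon(b)$.*

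*Proof.* By induction we may assume that $|G:N|$ is prime. Then Lemma 2.1 or Lemma 2.4 applies. ∎

**Theorem 2.6.** *There are quasisimple groups $L_1,\dots,L_n$ $(n\ge0)$ with centres of order prime to $p$, and blocks $b_i$ of $L_i$ with defect groups $D_i$, such that:*

1. *$\varepsilon(B)=\sum_i\varepsilon(b_i)$;*
2. *$\prod_iD_i$ is isomorphic to a section of $D$;*
3. *$\prod_iQ(b_i)$ is isomorphic to a direct factor of $D$;*
4. *each $L_i/Z(L_i)$ is isomorphic to a section of $G$.*

*Proof.* We first make three standard reductions, as in [EL, Lemma 3.3]. Each preserves $\mathrm{LL}(B)$ and the isomorphism type of $D$, introduces no new non-abelian simple section, and lowers $|G:O_{p'}(Z(G))|$.

- If $B$ covers a block of a normal subgroup that is not $G$-stable, pass to the Fong–Reynolds correspondent.
- If $O_p(G)$ is not central, pass to $C_G(O_p(G))$. This subgroup contains $D$, so Lemma 2.1 applies.
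- Suppose that neither of these steps applies, and that $B$ covers a nilpotent block of a non-central normal subgroup $M$. We may assume $M\ge O_{p'}(Z(G))$. By [KP], in the form given in [EKKS, Proposition 2.2], $B$ is Morita equivalent to a block, with isomorphic defect groups, of a central $p'$-extension of a group of shape $(D\cap M).(G/M)$. Pass to that block.

Assume now that none of these steps applies. Then $F(G)=Z(G)$. Put $Z=O_p(G)$, and let $N$ be the product of $Z$ and the components of $G$. Let $c$ be the block of $N$ covered by $B$.

The images $L_i$ of the components in $N/Z$ are quasisimple with centres of order prime to $p$, and $N/Z$ is their central product. So the image of $c$ in $k[N/Z]$ is isomorphic to $\bigotimes b_i$ for certain blocks $b_i$ of $L_i$. Its defect group is $(D\cap N)/Z=\prod D_i$. This gives parts 2 and 4.

The preimage of the product of those $L_i$ with $D_i=1$ is normal in $G$. The block of it covered by $B$ has central defect group, hence is nilpotent. So this preimage is central, and every $D_i$ is non-trivial.

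As $D$ centralises $D_i$, it normalises $L_i$. Hence $D$ lies in the kernel $K$ of the permutation action of $G$ on its components. The centraliser in $G$ of the product of the components is $Z(G)$, so $K/N$ is solvable by Schreier's conjecture. Lemma 2.1, Corollary 2.5 and Lemma 2.3 now give
$$\varepsilon(B)=\varepsilon(c)=\sum\varepsilon(b_i).$$

Finally, $c$ is $G$-stable, so $1_c$ is a block idempotent of $k[ND]$. Its defect groups have order $|D\cap N|\,|ND:N|=|D|$. Since $\mathrm{Br}_D(1_c)\ne0$, the group $D$ is one of them. By Lemmas 2.3 and 2.4, the hyperfocal subgroup of this block is isomorphic to $\prod Q(b_i)$. It is a direct factor of $D$, which proves part 3. ∎

## 3. Proof of Theorem A

Let $p=2$, and let $b$ be a block of a quasisimple group with abelian defect group $P$. We claim:

(∗) *Either $\varepsilon(b)=0$, or $\varepsilon(b)\ge2$ and $Q(b)$ is elementary abelian of rank $\varepsilon(b)$.*

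By [EKKS, Theorem 6.1], one of the following four cases occurs. The Loewy lengths quoted are collected, with their sources, in the proof of [EL, Theorem 4.1].

**(a)** $b$ is the principal block of $\mathrm{SL}_2(2^a)$, $a\ge2$. Here $Q(b)=P\cong C_2^a$, and $\mathrm{LL}(b)=2a+1$ by [Al]. So $\varepsilon(b)=a$.

**(b)** $b$ is the principal block of $J_1$ or ${}^2G_2(q)$, or the block of $Co_3$ with defect group $C_2^3$. The inertial quotient has order $21$, so $Q(b)=P\cong C_2^3$. Also $\mathrm{LL}(b)=7$. So $\varepsilon(b)=3$.

**(c)** $b$ is covered by a nilpotent block. By [Pu2], $b$ is Morita equivalent to its Brauer correspondent. Lemma 2.1, applied to that block and the normal subgroup $P$, gives $\varepsilon(b)=0$.

**(d)** $P\cong P_0\times C_2^2$, and $b$ is Morita equivalent to $kP_0\otimes c$ for a block $c$ with Klein four defect group. Since $\mathrm{LL}(c)\in\{3,5\}$, we have $\varepsilon(b)\in\{0,2\}$. In this case $Q(b)$ is trivial or a Klein four group, by [EL2, Proposition 2.7(iii)]; see the proof of [ZZ, Lemma 3.2]. If it is trivial, then $b$ is nilpotent and $\varepsilon(b)=0$.

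This proves (∗). Now apply Theorem 2.6 to $B$. By (∗), the sum $\varepsilon(B)=\sum\varepsilon(b_i)$ is non-negative and different from $1$. The product of those $Q(b_i)$ with $\varepsilon(b_i)\ne0$ is elementary abelian of rank $\varepsilon(B)$, and it is isomorphic to a direct factor of $D$. Hence $\varepsilon(B)\le s$.

Conversely, $kD$ realises $j=0$. For $2\le j\le s$, write $D\cong C_2^j\times D_0$. By (a), the principal block of $\mathrm{SL}_2(2^j)\times D_0$ realises $j$. ∎

## 4. Lower bounds from invariants

In Sections 4 and 5, $p$ is odd. We begin with a standard consequence of the Brauer homomorphism.

**Lemma 4.1.** *If $D=U_1\times\dots\times U_n$ with each $U_j$ invariant under $E$, then $\mu(B)\ge\sum_j\mu((kU_j)^E)$.*

*Proof.* Write $f_D=\mathrm{Tr}_D^{C_G(D)}(y)$ with $y\in kC_G(D)f_D$. For $x\in(kD)^E$, the element $z=\mathrm{Tr}_D^G(xy)1_B$ of $Z(B)$ satisfies $\mathrm{Br}_D(z)f_D=|E|\,xf_D$. The map $x\mapsto xf_D$ is injective. So $(kD)^E$ embeds in a quotient of $Z(B)$, and so does its subalgebra $\bigotimes(kU_j)^E$. As $J(Z(B))\subseteq J(B)$, the result follows. ∎

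By coprime action, $D$ is a direct product of $E$-invariant homocyclic groups $U$ for which $U/U^p$ is a simple $\mathbb F_pE$-module. We call these the *indecomposable factors* of $D$.

Let $E$ act on any homocyclic group $U$ of rank $r\geq 1$ and exponent $p^a$. Put $V=k\otimes U/U^p$, and let $S=S(V)=k[x_1,\dots,x_r]$ be its symmetric algebra. Define
$$I_a=(x_1^{p^a},\dots,x_r^{p^a}),\qquad \bar S=S/I_1,\qquad m(U)=\mu(\bar S^E).$$
Choosing an $E$-invariant complement to $J(kU)^2$ in $J(kU)$ gives an equivariant isomorphism $S/I_a\cong kU$. Likewise $\bar S\cong k[U/U^p]$.

**Lemma 4.2.** $\displaystyle \mu((kU)^E)\ge m(U)\,\frac{p^a-1}{p-1}$.

*Proof.* We use an argument familiar from Fedder's criterion for $F$-purity. Since $E$ is a $p'$-group, invariants lift from $\bar S$ to $S$. So there is a product $g$ of $m(U)$ homogeneous invariants of positive degree with $g\notin I_1$.

It suffices to show that $g_a=g^{1+p+\dots+p^{a-1}}$ is not in $I_a$. Suppose inductively that $g_{a-1}\notin I_{a-1}$. Flatness of the Frobenius endomorphism of $S$ gives
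$$(I_a:g_{a-1}^p)=(I_{a-1}:g_{a-1})^{[p]}\subseteq I_1,$$
where $\mathfrak a^{[p]}$ denotes the ideal generated by the $p$-th powers of the elements of $\mathfrak a$. Hence $g_a=g\,g_{a-1}^p\notin I_a$. ∎

**Lemma 4.3.**

1. *$m(U)\ge1$. Moreover $m(U)\ge2$ unless $E$ is transitive on the non-identity elements of $U/U^p$.*
2. *Suppose that $V$ has a non-degenerate invariant symmetric bilinear form. Then $m(U)\ge p-1$ if $r\ge2$, and $m(U)\ge p$ if $r\ge3$.*
3. *If $r<p$ and $E$ permutes the factors of a decomposition of $U$ into cyclic groups, then $m(U)\ge r$.*
4. *If $r\ge2$ and $S^n(V)^E\ne0$ for some $n$ with $0<(r-1)n\le p-1$, then $m(U)\ge r$.*

*Proof.* The socle of $\bar S$ is its component of degree $r(p-1)$. It corresponds to the span of the sum of the elements of $U/U^p$, so $E$ fixes it. Thus $m(U)\geq 1$.

The multiplication pairing into the socle is non-degenerate and $E$-invariant. By Maschke's theorem it stays non-degenerate on $\bar S^E$. Consequently:

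(†) *A non-zero homogeneous element of $\bar S^E$ of degree less than $r(p-1)$ has non-zero product with some homogeneous invariant of positive degree.*

For part 1, $\dim\bar S^E$ is the number of $E$-orbits on $U/U^p$. If this exceeds $2$, there is a non-zero invariant of degree strictly between $0$ and $r(p-1)$. Apply (†).

For part 2, in a suitable basis $h=x_1x_2+x_3^2+\dots+x_r^2$ is invariant. The coefficient of $(x_1x_2)^{p-1}$ in $h^{p-1}$ is $1$, so $h^{p-1}\ne0$ in $\bar S$. If $r\ge3$, apply (†) to $h^{p-1}$.

For part 3, take the basis given by generators of the cyclic factors. Then $h=\sum x_j^{p-1}$ is invariant, and $h^r=r!\prod x_j^{p-1}\ne0$ in $\bar S$.

For part 4, let $0\neq h\in S^n(V)^E$. Then $h^{r-1}$ has degree less than $p$, so it is non-zero in $\bar S$. Apply (†). ∎

Call $U$ *adequate* if one of the following holds:

- $m(U)\ge r$;
- $p<37$, $a\ge2$ and $m(U)\ge r/2$.

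Cyclic groups are adequate. Lemmas 4.1 and 4.2 give the following criterion.

**Corollary 4.4.** *If $D$ is a direct product of adequate $E$-invariant homocyclic subgroups, then $\mu(B)\ge\Psi(D)$.*

## 5. Proof of Theorem B

### 5.1 Reduction

Put $\Delta(D)=\mu(D)-\Psi(D)$. We must prove
$$\varepsilon(B)\ge-\Delta(D). \tag{2}$$
The function $a\mapsto p^a-1-\psi(a)$ is positive and increasing for $a\geq1$. Hence $\Delta$ is additive on direct products and does not increase on passing to a section. So (2) holds for $B$ if it holds for the blocks $b_i$ of Theorem 2.6.

Suppose that (2) fails for some block. Choose a counterexample $B$ that is a block of a quasisimple group $L$ with $p\nmid|Z(L)|$, with $|L/Z(L)|$ minimal. By Theorem 2.6(4), inequality (2) holds for every group whose non-abelian simple sections are all smaller than $L/Z(L)$.

By Corollary 4.4, $D$ is not cyclic. By Oppermann's theorem [Op], the Loewy length of a block exceeds the rank of its defect group. So **$D$ is neither cyclic nor elementary abelian.**

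### 5.2 The first cases

Defect groups of blocks of $A_n$ and $2.A_n$ are isomorphic to Sylow $p$-subgroups of symmetric groups (see [Ca]). These are elementary abelian whenever they are abelian. The groups $A_6$, $A_7$ and ${}^2F_4(2)'$ have no elements of order $p^2$. For sporadic groups and their covers, the non-cyclic abelian defect groups at odd primes are elementary abelian; see the lists in [No] and [Sa].

If $L$ is of Lie type in characteristic $p$, then $D$ is a Sylow subgroup [Hu]. It is abelian only in type $A_1$, where it is elementary abelian.

So $L/Z(L)$ is of Lie type in characteristic different from $p$. Suppose that it has an exceptional Schur multiplier. For these finitely many groups, the Atlas [At] shows two things:

- the Sylow $p$-subgroups are elementary abelian for $p\ge5$;
- for $p=3$, no element of order $9$ has centraliser of order divisible by $3^6$.

Hence $p=3$ and $|D|\le3^5$. Write $D=U\times U'$, where $U'$ is the product of the elementary abelian indecomposable factors and $U\ne1$ is the product of the others. Then $U$ has rank at most $2$, so its factors are adequate. By Corollary 4.4, $U'$ is not cyclic. Therefore $U$ is cyclic and $U'$ has rank at most $3$. Lemmas 4.1–4.3 give
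$$\mu(B)\ge2\Psi(U)+1\ge\Psi(U)+3\ge\Psi(D),$$
a contradiction.

After inflating along a central $p'$-subgroup, we may therefore assume that $L=G/Z$. Here $G=\mathbf G^F$ for a simple simply connected algebraic group $\mathbf G$ in characteristic different from $p$, and $Z=Z(G)_p$. We use standard facts on tori and Levi subgroups from [CE, Chapter 13].

### 5.3 Classical groups

Define a group $\hat G$ containing $G$ as a normal subgroup as follows.

- If $G=\mathrm{SL}_n^\eta(q)$, take $\hat G=\mathrm{GL}^\eta_n(q)$. Here $\eta=1$ denotes the linear case and $\eta=-1$ the unitary case.
- If $G$ is symplectic, or orthogonal with $q$ even, take the full isometry group.
- If $G$ is a spin group with $q$ odd, take the special Clifford group modulo the scalars of odd order. This is a central extension of the special orthogonal group by a $2$-group.

**Lemma 5.1.** *Let a block of $\hat G$ have abelian defect group $\hat D$ and inertial quotient $\hat E$. Then $\hat D$ is a direct product of cyclic groups $D_j$ which are permuted by $\hat E$. On each orbit $\hat E$ induces the full symmetric group. In particular, each orbit has length less than $p$.*

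*Proof.* Decompose the natural module as $\mathcal V_0\oplus\mathcal V_1\oplus\dots\oplus\mathcal V_l$. Here $\mathcal V_0$ is the fixed space of $\hat D$, and the other summands are the non-trivial isotypic components. In the presence of a form, we merge each isotypic component with the one paired to it, so that the decomposition is orthogonal.

The group $C=C_{\hat G}(\hat D)$ is a product of subgroups $C_0,\dots,C_l$, where $C_j$ acts trivially on every summand other than $\mathcal V_j$. For $j\ge1$, the group induced by $C_j$ on $\mathcal V_j$ is a general linear or unitary group over an extension field. So $D_j=Z(C_j)_p$ is cyclic.

The product is direct except in the Clifford case. In that case it is a central product over the scalar $2$-group, because even Clifford algebras of orthogonal subspaces commute.

We have $\hat D\le D_1\times\dots\times D_l\le O_p(C)$. Equality holds because $\hat D$ is a defect group of a block of $C$. The normaliser of $\hat D$ permutes $\mathcal V_1,\dots,\mathcal V_l$, and hence permutes the $D_j$.

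Let $(\hat D,f)$ be a maximal Brauer pair. Then $f=f_0f_1\cdots f_l$ for unique block idempotents $f_j$ of $kC_j$. Suppose that $g\in N_{\hat G}(\hat D,f)$ maps $\mathcal V_i$ to $\mathcal V_j$, where $i\ne j$. Let $\tau$ act as $g$ on $\mathcal V_i$, as $g^{-1}$ on $\mathcal V_j$, and trivially on the other summands.

The map $\tau$ preserves the form, if there is one. In the orthogonal case it has determinant $1$, since $\dim\mathcal V_i$ is even. So it is induced by an element of $\hat G$. This element acts on $C_i$ as $g$, on $C_j$ as $g^{-1}$, and trivially on the other factors. In the Clifford case this holds because conjugation on the Clifford algebra is determined by the induced isometry.

The element therefore fixes $f$ and induces the transposition $(i\,j)$. This proves the claim on symmetric groups. The last assertion follows because $\hat E$ is a $p'$-group. ∎

Suppose first that we are not in the case where $G=\mathrm{SL}_n^\eta(q)$ and $p\mid q-\eta$. Then $Z=1$ and $p\nmid|\hat G:G|$. A block of $\hat G$ covering $B$ has the same Loewy length as $B$ and has defect group $D$. By Lemmas 5.1 and 4.3(3), the product of each orbit of the $D_j$ is adequate. This contradicts Corollary 4.4.

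Now let $G=\mathrm{SL}_n^\eta(q)$ with $p\mid q-\eta$. Let $b$ be the block of $G$ dominating $B$. Choose a block $\hat B$ of $\hat G$ covering $b$, with a defect group $\hat D$ such that $D=(\hat D\cap G)/Z$.

By [FS1], we have $\hat D=(T_1\times\dots\times T_u)\rtimes\Pi$. The $T_j$ are non-trivial cyclic groups acting on separate direct summands of the natural module. The group $\Pi$ consists of block permutation matrices and is a Sylow $p$-subgroup of a Young subgroup of $S_u$.

Suppose that $\Pi\ne1$. After renumbering, it contains $\sigma=(1\,2\,\dots\,p)$. Let $y$ generate $T_1$. Both $\sigma$ and $x=(y,y^{-1},1,\dots,1)$ lie in $G$. As $D$ is abelian, their commutator $(y^{-1},y^2,y^{-1},1,\dots,1)$ lies in $Z$ and so is scalar. This forces $u=p=3$ and $y^3=1$. Then $\hat D\cong C_3\wr C_3$ and $Z(\hat D)\le Z$. But $\hat D/Z(\hat D)$ has exponent $3$, so $D$ is elementary abelian, a contradiction.

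Hence $\hat D$ is abelian, and $\varepsilon(B)=\varepsilon(\hat B)$ by Lemma 2.3 and Corollary 2.5. Write $\hat D=\hat Q\times\hat R$ as in Section 2. Since $\hat Q\le G$ and $Z\le\hat R$, the group $\hat Q$ embeds in $D$.

Let $U$ be the product of an orbit of length $w$ in Lemma 5.1. As $p\mid q-\eta$, each $\Omega_1(D_j)$ acts by scalars on $\mathcal V_j$. So $U/U^p\cong\Omega_1(U)$ is the natural permutation module for $S_w$, with $w<p$. Thus $[U,\hat E]$ is homocyclic of rank $w-1$, and its Frattini quotient has a non-degenerate invariant symmetric form. If $w\geq2$, Lemma 4.3(1) and (2) give $m([U,\hat E])\ge w-1$.

The group $\hat Q$ is the direct product of the groups $[U,\hat E]$. So Lemmas 4.1 and 4.2 give $\mu(\hat B)\ge\mu(\hat R)+\Psi(\hat Q)$. Therefore
$$\varepsilon(B)=\varepsilon(\hat B)\ge-\Delta(\hat Q)\ge-\Delta(D),$$
a contradiction.

### 5.4 Exceptional groups

Let $W$ be the Weyl group of $\mathbf G$. For a torus $\mathbf T$, let $Y(\mathbf T)$ denote its cocharacter lattice.

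**Step 1: $D$ has rank at least 3.**

If $p\ge5$ is good for $\mathbf G$, then $Z=1$ and $\mathbf M=C_{\mathbf G}(D)$ is a Levi subgroup. Since $O_p(C_G(D))=D$, and $|Z(\mathbf M):Z^\circ(\mathbf M)|$ divides $|Z(\mathbf G)|$, we have
$$D=Z^\circ(\mathbf M)^F_p. \tag{3}$$

Whenever $Z=1$ and $D$ lies in a maximal torus $\mathbf T$, every automorphism of $D$ induced by $G$ is induced by $N_{\mathbf G}(\mathbf T)$. So $E$ is then a section of $W$.

Suppose that $p\ge37$ and that $D$ is homocyclic of rank $r$. Identify $V\cong k\otimes\Omega_1(D)$ with a subspace of $k\otimes Y(\mathbf T)$. As $p\nmid|W|$, the basic invariants of $W$ on the latter space have the usual degrees, and their only common zero is $0$. Also $\dim S^n(V)^E=\dim S^n(V^*)^E$, by Brauer characters. Hence:

(‡) *At least $r$ basic invariants of $W$ are non-zero on $V$. If one of these has degree $n$, then $S^n(V)^E\ne0$.*

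Now let $p$ be any odd prime, and suppose that $D$ has rank $2$. If its indecomposable factors are cyclic, they are adequate. Otherwise $D$ is homocyclic. It is then adequate for $p<37$ by Lemma 4.3(1). It is adequate for $p\ge37$ by (‡) and Lemma 4.3(4), since all degrees of $W$ are at most $30$. This contradicts Corollary 4.4.

So $D$ has rank at least $3$. This excludes the Suzuki and Ree groups, $G_2(q)$ and ${}^3D_4(q)$, whose $p$-ranks are at most $2$. Thus $G$ is one of $F_4(q)$, $E_6^\eta(q)$, $E_7(q)$, $E_8(q)$. Let $e$ be the order of $q$ modulo $p$, and let $\Phi_e$ be the $e$-th cyclotomic polynomial.

**Step 2: an invariant form.**

*Suppose that $Z=1$ and $e\le2$. Let $\mathbf S$ be a $\Phi_e$-torus normalised by $N_G(D)$, with $\mathbf S_p^F\le D$. Then $k\otimes\Omega_1(\mathbf S_p^F)$ has a non-degenerate $E$-invariant symmetric form.*

Indeed, $\Omega_1(\mathbf S^F_p)\cong Y/pY$, where $Y=Y(\mathbf S)$. The group $N_G(D,f_D)$ induces a finite subgroup $\Gamma$ of $\mathrm{GL}(Y)$. By Minkowski's lemma, $\Gamma$ acts faithfully on $Y/pY$. So $\Gamma$ is a quotient of $E$ and is a $p'$-group. The reduction modulo $p$ of a rational representation of a $p'$-group is orthogonal, which proves the claim.

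In Steps 3 and 4 we establish the following.

(T) *$Z=1$, and $D=\mathbf S^F_p$ for a $\Phi_e$-torus $\mathbf S$ normalised by $N_G(D)$. If $p=3$, then $\dim\mathbf S\le6$.*

**Step 3: (T) holds for good $p$.**

Let $\mathbf S$ be the Sylow $\Phi_e$-torus of $Z^\circ(\mathbf M)$. It is normalised by $N_G(D)$. By (3), statement (T) holds unless some $\Phi_{ep^i}$ with $i\ge1$ divides the order polynomial of $Z^\circ(\mathbf M)$.

Suppose that this happens. The rank of $\mathbf G$ is at most $8$, and at most $7$ if $p=5$. Comparing degrees gives $p\in\{5,7\}$, $e\le2$ and $i=1$. It also shows that this factor occurs once and that $\dim\mathbf S\le3$. Since $\Phi_{ep}(q)_p=p$, we have $|D:\mathbf S^F_p|=p$.

Let $U$ be a non-cyclic indecomposable factor of $D$. Then $U/U^p$ is a constituent of the $\mathbb F_pE$-module $\Omega_1(\mathbf S_p^F)$, and it is the only constituent of dimension greater than $1$. So the form of Step 2 is non-degenerate on the corresponding summand. Lemma 4.3(2) gives $m(U)\ge p-1>3$. All indecomposable factors of $D$ are therefore adequate, a contradiction.

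**Step 4: (T) holds for bad $p$.**

Here $p=3$, or $p=5$ and $G=E_8(q)$. Let $b$ be the block of $G$ dominating $B$.

Suppose that $b$ is not quasi-isolated. By [BR], it is Morita equivalent to a block of $\mathbf K^F$ for a proper $F$-stable Levi subgroup $\mathbf K$. The left and right actions of $Z$ on the Bonnafé–Rouquier bimodule agree, so $B$ is Morita equivalent to a block of $\mathbf K^F/Z$. By [KM, Theorem 1.3], these two blocks have isomorphic defect groups. This contradicts the minimality of $L$.

So $b$ is quasi-isolated. We use the description of its defect groups by Enguehard [En] in the unipotent case, and by Kessar and Malle [KM, Theorem 1.2, Proposition 2.7 and §§3–6] otherwise. There are an $e$-cuspidal pair $(\mathbf M,\lambda)$ and a defect group $P\le N_G(\mathbf M,\lambda)$ of $b$ such that $A=Z(\mathbf M)^F_p$ satisfies
$$\mathbf M=C^\circ_{\mathbf G}(A),\qquad C_P(A)=A,\qquad P/A\in\mathrm{Syl}_p\big(W_G(\mathbf M,\lambda)\big).$$
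We need two facts from the lists of these pairs in [En] and [KM]. Both concern $p=3$.

- If the Sylow $\Phi_e$-torus of $Z^\circ(\mathbf M)$ has dimension at least $7$, then $3$ divides $|W_G(\mathbf M,\lambda)|$.
- If $G=E_6^\eta(q)$ with $3\mid q-\eta$, there are three possibilities. Either $\mathbf M=\mathbf G$; or $\mathbf M$ has type $D_4$ with relative Weyl group $W(A_2)$; or $\mathbf M$ is a $\Phi_e$-torus with relative Weyl group $W(E_6)$ or $W(A_5)\times W(A_1)$.

Suppose that $Z\ne1$. Then the second fact applies, $|Z|=3$, and $[P,P]\le Z$. If $\mathbf M=\mathbf G$, then $D=1$.

If $\mathbf M$ has type $D_4$, then $Z(\mathbf M)$ is a two-dimensional torus, on which any $x\in P\setminus A$ acts with order $3$. So $|A:[A,x]|=3$ and $|D|\le9$.

If $\mathbf M$ is a torus, some $x\in P$ induces a Coxeter element of a subsystem of type $A_2$. Then $(x-1)Y(\mathbf M)$ is the coroot lattice of this subsystem, which is a direct summand of rank $2$. So $|[A,x]|\ge9>|Z|$.

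Each case is contradictory, so $Z=1$. Then $P$ is abelian, we may take $D=P=A$, and $W_G(\mathbf M,\lambda)$ is a $p'$-group. As $Z(\mathbf M)/Z^\circ(\mathbf M)$ is a quotient of $Z(\mathbf G)$, we have $D=Z^\circ(\mathbf M)^F_p$.

Since $\mathbf M$ is $e$-split, $Z^\circ(\mathbf M)$ lies in the centraliser of a Sylow $\Phi_e$-torus of $\mathbf G$. Here $e\le2$, or $e=4$ and $G=E_8(q)$. So that centraliser is a torus whose order polynomial involves only $\Phi_1$, $\Phi_2$ and $\Phi_4$. Hence $D=\mathbf S^F_p$ for the Sylow $\Phi_e$-torus $\mathbf S$ of $Z^\circ(\mathbf M)$.

The group $N_G(D)$ normalises $\mathbf M=C_{\mathbf G}^\circ(D)$, and therefore $\mathbf S$. The first fact above gives $\dim\mathbf S\le6$ when $p=3$. This proves (T).

**Step 5: conclusion.**

By (T), $D$ is homocyclic of rank $r=\dim\mathbf S/\varphi(e)$. We know that $r\ge3$ and that $D$ has exponent at least $p^2$. We show that $D$ is adequate.

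*Case $e\le2$.* Apply Step 2 and Lemma 4.3(2) to get $m(D)\ge p$. We have $r\le8$, and $r\le6$ if $p=3$. So $m(D)\ge r/2$ always, and $m(D)\ge r$ if $p\ge11$.

In the remaining cases $e\ge3$. Then $p\ge5$, $e\in\{3,4,6\}$ and $r\in\{3,4\}$. Moreover $r=4$ occurs only for $E_8$.

*Case $e\ge3$ and $p<37$.* It suffices to show $m(D)\ge2$. If this fails, Lemma 4.3(1) shows that $p^r-1$ divides $|E|$. In turn, $|E|$ divides $|W(E_8)|=2^{14}3^55^27$.

The number $p^2+p+1$ is not divisible by $2$, $5$ or $9$, and it exceeds $21$. So $r\ne3$. The number $p^2+1$ is not divisible by $3$, $4$ or $7$. So $r=4$ forces $p^2+1\mid50$, that is, $p=7$. Then $e\in\{3,6\}$, and $\mathbf S$ is a maximal torus of $E_8$. Its relative Weyl group is the complex reflection group $G_{32}$, of order $2^73^55$. This is not divisible by $7^2+1$, a contradiction.

*Case $e\ge3$ and $p\ge37$.* By (‡) and Lemma 4.3(4), it suffices to find a basic invariant of degree $n$ that is non-zero on $V$ and satisfies $(r-1)n\le36$. Outside type $E_8$ we have $r=3$, and all degrees are at most $18$.

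In type $E_8$, choose the maximal torus $\mathbf T\geq \mathbf S$ to be $F$-stable. Then $F$ acts on $Y(\mathbf T)$ as $qw$ for some $w\in W$. So $w$ acts on $V$ as a scalar of order $e$, and only invariants of degree divisible by $e$ can be non-zero on $V$. These degrees are $12,18,24,30$ for $e\in\{3,6\}$, and $8,12,20,24$ for $e=4$. By (‡), we may take $n\le18$ if $r=3$, and $n\le12$ if $r=4$.

So $D$ is adequate in every case. This contradicts Corollary 4.4 and proves the lower bound in Theorem B.

### 5.5 The examples

Given $a\ge1$, Dirichlet's theorem provides a prime $q$ of order $p-1$ modulo $p$ with $(q^{p-1}-1)_p=p^a$. The principal block of $\mathrm{GL}_{p-1}(q)$ has defect group $C_{p^a}$. By [FS2], its Brauer tree is a line with $p-1$ edges, with multiplicity $(p^a-1)/(p-1)$ at one end.

For a Brauer tree algebra, $\mu$ is the largest product of the valency and the multiplicity of a vertex. Here this is $2$ if $a=1$, and $(p^a-1)/(p-1)$ if $a\ge2$. Tensor products of these blocks give the examples in Theorem B. ∎

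## 6. Proof of Theorem C

Suitable $q$ exist for all $p\geq5$ and $a\geq1$, by Dirichlet's theorem. Put $n=p^a$ and $G=\mathrm{SU}_3(q)$. This group is simple and isomorphic to $\mathrm{PGU}_3(q)$. Its order is $q^3(q-1)(q+1)^2(q^2-q+1)$. Since $p\ge5$, the torus $C_{q+1}\times C_{q+1}$ contains a Sylow $p$-subgroup $D\cong C_n\times C_n$.

Let $\mathcal B=U\rtimes T$ be a Borel subgroup, with $|U|=q^3$ and $T\cong C_{q^2-1}$. Put $K=O_{p'}(\mathcal B)$, so that $\mathcal B/K=\langle g\rangle$ is cyclic of order $n$. Define
$$M=\mathrm{Ind}_{\mathcal B}^Gk,\qquad P=\mathrm{Ind}_K^Gk=\mathrm{Ind}_{\mathcal B}^G\,k[\mathcal B/K].$$
By a theorem of Hiss [Hi, Theorem 4.1], for an odd prime $p$ dividing $q+1$ the module $M$ is uniserial of length $5$.

The module $P$ is projective. Multiplication by $g-1$ on $k[\mathcal B/K]$ induces a $kG$-endomorphism $x$ of $P$ with
$$x^n=0,\qquad x^jP/x^{j+1}P\cong M\quad(0\le j<n).$$

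We check that $P$ is the projective cover of $k$ (compare [MR]). The group $K$ has two orbits on $G/\mathcal B$, so $\dim M^K=2$. Since $p$ divides $\dim M=q^3+1$, the permutation module $M$ has at least two trivial composition factors. Taking $K$-fixed points is exact. So every non-trivial composition factor $X$ of $M$, and hence of $P$, satisfies $\mathrm{Hom}_{kG}(P,X)=X^K=0$. Also $\dim\mathrm{Hom}_{kG}(P,k)=1$. Thus $P$ has head $k$ and belongs to the principal block $B$.

Write $J=J(kG)$. The module $xP$ is a proper submodule of $P$, so $xP\subseteq JP$. Its image in $JP/J^2P$ is a semisimple quotient of $P$, hence is $0$ or $k$. But $\mathrm{Ext}^1_{kG}(k,k)=\mathrm{Hom}(G,k)=0$, so $k$ does not occur in $JP/J^2P$. Hence $xP\subseteq J^2P$. Iterating gives
$$M\cong x^{n-1}P\subseteq J^{2n-2}P .$$
As $J^4M\ne0$, we get $J^{2n+2}P\ne0$. Therefore
$$\mathrm{LL}(B)\ge2n+3=\mathrm{LL}(kD)+4 .$$
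Since $s\le2$, this violates the upper bound in (1). ∎

For example, the principal $5$-block of $\mathrm{SU}_3(4)$ has Loewy length at least $13$, whereas (1) predicts at most $11$. Tensor powers of the examples with $a\ge2$ show that, for each $p\ge5$, the difference $\mathrm{LL}(B)-\mathrm{LL}(kD)$ is unbounded even when $s=0$.
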